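\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}
\newcommand{\lc}{\mathsf{c}}
\newcommand{\ld}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\der}{\stackrel{*}{\Rightarrow}}

\begin{document}

\title{Exponential widths of regular\\ and context-free languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If a language over a partially ordered alphabet is ordered lexicographically,
exactly how fast do its largest antichains of words of length $n$ grow, and how
hard is the rate to compute? Mestel proved that for regular languages the growth
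is polynomial or exponential, computed the order in the polynomial case, and left
the exponential case open. We show that along residue classes the width of a
regular language is eventually zero or asymptotic to $cn^k\lambda^n$, and we
compute the dominant pair $(\lambda,k)$ from a DFA in polynomial time. For NFA we
classify the alphabets: comparing $\log\lambda$ with a threshold is trivial for
total orders, PSPACE-complete for discrete orders, and EXPTIME-complete for every
other order. In the last case it is EXPTIME-hard even to compute polynomially
many digits. Nevertheless the order of exponential growth can be found to within
any fixed $\eps$ in polynomial time, even for context-free grammars, where it is
undecidable whether it is zero. Under the exponential time hypothesis the
exponent $O(1/\eps)$ of our algorithm is optimal, and the best approximation
factor achievable in polynomial time for $m$-state NFA is $\Theta(\log m)$.
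Finally, we determine the complexity of the width at a given length.
\end{abstract}

\section{Introduction}

The \emph{width} of a partially ordered set is the largest size of a set of
pairwise incomparable elements. Mestel \cite{M} initiated the study of the width
of $L_{=n}$, the set of words of length $n$ in a language $L$, under the
lexicographic order induced by a partial order on the alphabet. When no two
letters are comparable this is the classical growth function of $L$. For other
orders it arises in computer security, where the logarithm of such a width is the
amount of information that a deterministic finite-state system can leak
\cite{Mflow}.

The main theorem of \cite{M} says that the width of a regular language grows
either polynomially or exponentially. Given an NFA, one can decide in polynomial
time which case holds, and find the degree in the first. The theorem says nothing
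further about the second case, where the order $h$ of exponential growth is the
rate of leakage. That paper ends with four computational problems: to compute $h$
for NFA with the discrete order (which it singles out as the most important), for
DFA with any order, and for NFA with any order; and to compute the width at a
given length.

In this work we give an algorithm or a hardness theorem for each of the four.
Table \ref{tab} collects the results on $h$. An alphabet is called \emph{mixed}
there if it has both a comparable and an incomparable pair of letters. For NFA
over any such alphabet, the upper and lower bounds match in every row. For the
discrete order one entry is not tight, and we return to it at the end.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l|l}
Task & DFA & NFA, discrete & NFA, mixed\\ \hline
Compare with a threshold & P & PSPACE-complete & EXPTIME-complete\\
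Error $\eps$, in binary & P & \#P-hard, in PSPACE & EXPTIME-complete\\
Error $\eps$, $1/\eps$ in unary & P & randomised poly.\ time & PSPACE-complete\\
Fixed error $\eps$ & P & time $m^{O(1/\eps)}$ & time $m^{\Theta(1/\eps)}$ (ETH)\\
Factor in polynomial time & exact & $1+\eps$, randomised & $\Theta(\log m)$ (ETH)
\end{tabular}
\caption{Computing $h$ for an $m$-state automaton. A numerical task is called
complete for a class if it is hard for the class and can be done within its
resource bound. ETH is the exponential time hypothesis.}\label{tab}
\end{table}

For DFA our contribution is to connect the problem with the existing theory of
dynamic programming with nonnegative matrices \cite{Sla,RW,Zijm,AGGG}, and to
compute the polynomial factor as well as the exponential one. The lower bounds
for NFA over mixed alphabets and the approximation algorithms are the principal
new results. Earlier work is discussed at the start of each section.

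Section \ref{sec:def} contains definitions and three elementary lemmas. In
Section \ref{sec:reg} we sharpen the dichotomy for regular languages to an
asymptotic formula, and in Section \ref{sec:dfa} we compute its dominant
parameters for DFA. In Section \ref{sec:nfa} we treat NFA. In Section
\ref{sec:cf} we give an approximation scheme for context-free grammars, and in
Section \ref{sec:ratio} we find the limits of approximation. Section
\ref{sec:len} concerns the width at a given length, and Section \ref{sec:open}
lists some open problems.

\section{Widths and antichain growth}\label{sec:def}

Let $\Sigma$ be a finite partially ordered alphabet. We shall only compare words
of equal length. Two distinct such words are comparable precisely when the
letters at their first difference are. Logarithms are to base 2.

\begin{definition}
For $X\subseteq\Sigma^n$, let $W(X)$ be the largest size of an antichain in $X$.
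For a language $L$, put $W_n(L)=W(L_{=n})$ and
\[h(L)=\limsup_{n\to\infty}\tfrac1n\log\max(1,W_n(L)).\]
\end{definition}

When $h(L)>0$, it is the order of exponential antichain growth of \cite{M}.
Clearly $W$ is monotone, and $W(X\cup Y)\le W(X)+W(Y)$.

\begin{definition}
The alphabet is \emph{total} if all letters are comparable. Otherwise it is
\emph{discrete} if no two distinct letters are comparable, and \emph{mixed} if
some are. In a mixed alphabet we fix letters $\la\prec\lb$ and incomparable
letters $\lc,\ld$ (the two pairs may overlap).
\end{definition}

Over a total alphabet all widths are at most 1, and over a discrete alphabet
$W(X)=|X|$. The following recursion underlies the dynamic programming algorithm
mentioned in \cite{M}. We write $\sigma^{-1}X=\{w\mid \sigma w\in X\}$.

\begin{lemma}[Recursion]\label{lem:rec}
A set $X\subseteq\Sigma^{n+1}$ is an antichain if and only if its first letters
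form an antichain and every $\sigma^{-1}X$ is an antichain. Hence for any
$X\subseteq\Sigma^{n+1}$,
\[W(X)=\max_{A}\sum_{\sigma\in A}W(\sigma^{-1}X),\]
where $A$ ranges over the antichains of $\Sigma$.
\end{lemma}
\begin{proof}
Words with different first letters compare as those letters do. Words with the
same first letter compare as their remainders do.
\end{proof}

In particular, for fixed $\Sigma$ we can compute the width of
$X\subseteq\Sigma^n$ in time $2^{O(n)}$ and space polynomial in $n$, given a
membership test for $X$.

\begin{lemma}[Insertion]\label{lem:ins}
Let $X\subseteq\Sigma^{i+j}$ and $Y\subseteq\Sigma^k$. Then the set
$\{uyv\mid uv\in X,\ |u|=i,\ y\in Y\}$ has width $W(X)W(Y)$. In particular
$W(XY)=W(X)W(Y)$, and $h(Y^*)=\frac1k\log W(Y)$ if $Y\ne\emptyset$ and $k\geq 1$.
\end{lemma}
\begin{proof}
For $i=0$ the set is $YX$, and the claim follows from Lemma \ref{lem:rec} by
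induction on $k$. The general case follows from the same lemma by induction on
$i$.
\end{proof}

The correspondence between antichains and strategies comes from \cite{Mflow}. We
use it in the following form.

\begin{lemma}[Games]\label{lem:game}
Let $\Sigma$ be mixed, and let $X\subseteq\Sigma^n$ consist of words with letters
from $\{\lc,\ld\}$ in $R$ specified positions and from $\{\la,\lb\}$ elsewhere.
Suppose a word is written from left to right, with fair coins deciding the
specified positions and a player, who sees the word so far, deciding the others.
Then $W(X)/2^R$ is the largest probability with which the player can obtain a
word of $X$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:rec} takes a sum at each specified position and a maximum at each
other position.
\end{proof}

\section{Regular languages}\label{sec:reg}

For a DFA, Lemma \ref{lem:rec} becomes a recursion $x_{n+1}=\max_\pi M_\pi x_n$
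with nonnegative matrices $M_\pi$. The asymptotics of such recursions were
studied by Sladk\'y \cite{Sla}, Rothblum and Whittle \cite{RW} and Zijm
\cite{Zijm}, and the lemmas of this section belong in substance to that theory.
We give short proofs, which allow periodic automata and also prepare for the
algorithm of the next section.

Let $(Q,\Sigma,\delta,q_0,F)$ be a DFA, with $\delta$ a partial function. Define
$\Phi:\mathbb R^Q\to\mathbb R^Q$ by
\[\Phi(x)_q=\max_A\sum_{\sigma\in A}x_{\delta(q,\sigma)},\]
where $A$ ranges over antichains of $\Sigma$ and undefined terms are zero. This
map is monotone, positively homogeneous and subadditive. By Lemma \ref{lem:rec},
for $x\ge0$ the number $\Phi^n(x)_q$ is the maximum of
$\sum_{w\in X}x_{\delta(q,w)}$ over antichains $X\subseteq\Sigma^n$. Thus
$\Phi^d$ corresponds to the same automaton read over the ordered alphabet
$\Sigma^d$, and the accepted language $L$ has $W_n(L)=\Phi^n(\one_F)_{q_0}$.

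A \emph{policy} $\pi$ assigns an antichain $\pi(q)\subseteq\Sigma$ to each state.
Its matrix $M_\pi$ has as its $(q,q')$ entry the number of $\sigma\in\pi(q)$ with
$\delta(q,\sigma)=q'$. For each $x$ we have $\Phi(x)\ge M_\pi x$ for all $\pi$,
with equality for some $\pi$.

We recall a standard consequence of Perron--Frobenius theory (see \cite{Roth}).
For a nonnegative integer matrix $M$, the sequence $(M^n\one)_q$ is either
eventually zero or $\Theta(n^k\rho^n)$. Here $\rho\ge1$ is the largest spectral
radius of a strongly connected component reachable from $q$, and $k+1$ is the
largest number of components of that radius on a path from $q$.

\begin{definition}
The \emph{type} $(\lambda_q,k_q)$ of a state $q$ is the lexicographically largest
pair $(\rho,k)$ obtained in this way from any $M_\pi$. If no cycle is reachable
from $q$, its type is $(0,0)$.
\end{definition}

\begin{lemma}\label{lem:res}
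Suppose every state is reachable from $q_0$, and put $\lambda=\lambda_{q_0}$.
Then every $M_\pi$ has spectral radius at most $\lambda$. For $r>0$ the system
\begin{equation}\label{eq:lp}
y\ge0,\qquad y\ge\one+\Phi(y)/r
\end{equation}
has a solution if and only if $r>\lambda$. In that case its least solution is the
coordinatewise maximum
\[x(r)=\max_\pi x^\pi(r),\qquad\text{where}\quad
x^\pi(r)=\sum_{n\ge0}r^{-n}M_\pi^n\one=(I-M_\pi/r)^{-1}\one.\]
\end{lemma}
\begin{proof}
Let $C$ be a component of $M_\pi$, and take a shortest path of the automaton from
$q_0$ to $C$. At each state of the path outside $C$, replace $\pi(q)$ by the
singleton containing the next letter. Now $C$ is reachable from $q_0$ and its
rows are unchanged, so its spectral radius is at most $\lambda$.

If $y$ solves \eqref{eq:lp} then $y\ge\one+M_\pi y/r$ for every $\pi$. Iterating
shows that the series $x^\pi(r)$ converges and is at most $y$. In particular
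$r>\lambda$.

Conversely let $r>\lambda$. Choose $\pi$ so that $x=x^\pi(r)$ has the largest
possible sum of coordinates, and choose $\tau$ with $M_\tau x=\Phi(x)$. Then
\[x^\tau(r)-x=(I-M_\tau/r)^{-1}\,\frac{\Phi(x)-M_\pi x}{r}
\ \ge\ \frac{\Phi(x)-M_\pi x}{r}\ \ge\ 0.\]
By the choice of $\pi$ we get $\Phi(x)=M_\pi x$. So $x$ solves \eqref{eq:lp}, and
therefore dominates every $x^{\pi'}(r)$.
\end{proof}

\begin{lemma}\label{lem:theta}
If $\lambda_q>0$ then $\Phi^n(\one)_q=\Theta(n^{k_q}\lambda_q^n)$.
\end{lemma}
\begin{proof}
The lower bound follows from $\Phi^n(\one)\ge M_\pi^n\one$. For the upper bound,
discard the states not reachable from $q$, and write
$(\lambda,k)=(\lambda_q,k_q)$ and $H=\{p\mid\lambda_p=\lambda\}$. By
\eqref{eq:lp} we have $\Phi^n(\one)\le\Phi^n(x(r))\le r^nx(r)$ for $r>\lambda$.
The same argument, applied to the part of the automaton reachable from a state
$p\notin H$, gives $\Phi^n(\one)_p=O(\mu^n)$ for some $\mu<\lambda$.

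For $p\in H$ and $\lambda<r\le2\lambda$, summing the series gives
\begin{equation}\label{eq:pole}
x(r)_p=\Theta\big((r-\lambda)^{-k_p-1}\big).
\end{equation}
Hence $\one_H\le C(r-\lambda)x(r)$ for a constant $C$. Taking
$r=\lambda(1+1/n)$, we obtain
\[\Phi^n(\one_H)_q\le C(r-\lambda)r^nx(r)_q=O(n^k\lambda^n).\]
Now classify the words of length $n$ by the last time $j$ at which their run from
$q$ is in $H$. By Lemma \ref{lem:ins},
\[\Phi^n(\one)_q\le\Phi^n(\one_H)_q+
\sum_{j<n}\Phi^j(\one_H)_q\cdot|\Sigma|\cdot O(\mu^{n-j-1})=O(n^k\lambda^n).
\qedhere\]
\end{proof}

To pass from bounds to limits we use two published results.
\begin{enumerate}[(A)]
\item Every bounded orbit of a continuous, monotone, positively homogeneous
self-map of $\mathbb R_{\ge0}^m$ converges to a periodic orbit
\cite[Theorem 2.1]{AGLN}.
\item If a piecewise affine map $T:\mathbb R^m\to\mathbb R^m$ is nonexpansive in
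some norm, then there are vectors $\xi,\eta$ with $T(\xi+t\eta)=\xi+(t+1)\eta$
for all $t\ge0$ \cite{Koh}.
\end{enumerate}

\begin{lemma}\label{lem:limit}
Suppose that all coordinates of $\Phi^n(x)$ are positive for all $n\ge0$. Then
for each $q$ there is $d$ such that $\Phi^n(x)_q/(n^{k_q}\lambda_q^n)$ has a
positive limit along each residue class modulo $d$.
\end{lemma}
\begin{proof}
Discard the states not reachable from $q$, and put $\lambda=\lambda_q$ and
$y_n=\lambda^{-n}\Phi^n(x)$. Let $Q_j$ be the set of states of type
$(\lambda,j)$, and let $Q_{-1}$ be the set of the remaining states. Since $x$ lies
between two positive multiples of $\one$, Lemma \ref{lem:theta} shows that
$y_n=\Theta(n^j)$ on $Q_j$ for $j\ge0$, and that $y_n\to0$ on $Q_{-1}$. It
follows that no transition leads from $Q_i$ to $Q_j$ with $j>i$.

On $Q_{-1}\cup Q_0$ the sequence $y_n$ is a bounded orbit of $\Phi/\lambda$. By
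(A) it converges along the residue classes modulo some $d$. Pass to one such
class and reindex, so that $y_{n+1}=G(y_n)$ with $G=\lambda^{-d}\Phi^d$. We show
by induction on $j\ge0$ that $y_n/n^j$ converges on $Q_j$. The limits are then
automatically positive.

Let $j\ge1$. Write $z_n$ for the restriction of $y_n$ to $Q_j$, and $u_n$ for its
restriction to $\bigcup_{i<j}Q_i$. Put $s_n=n^{j-1}$. By induction
$u_n=s_n\bar u+o(s_n)$ for some $\bar u$. Let $G(z,u)$ denote the
$Q_j$-coordinates of $G$, so that $z_{n+1}=G(z_n,u_n)$, and put $G_0(z)=G(z,0)$.

We have $G_0^n(z_n)\le z_{2n}$ and $z_n=\Theta(n^j)$, so the vectors
$G_0^n(\one)$ are bounded. As $G_0$ is monotone, positively homogeneous and
subadditive, the formula
\[\|z\|=\sup_{n\ge0}\|G_0^n(|z|)\|_\infty\]
defines a norm. Each map $G(\cdot,u)$ is nonexpansive in this norm, because
$|G(z,u)-G(z',u)|\le G_0(|z-z'|)$.

Apply (B) to $G(\cdot,\bar u)$, and put
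$\hat z_n=s_n\xi+(s_1+\dots+s_{n-1})\eta$. By homogeneity,
\[G(\hat z_n,s_n\bar u)=s_n\xi+(s_1+\dots+s_n)\eta=\hat z_{n+1}+o(s_n).\]
Since $G$ is Lipschitz, also $G(z_n,s_n\bar u)=z_{n+1}+o(s_n)$. Therefore
$\|z_{n+1}-\hat z_{n+1}\|\le\|z_n-\hat z_n\|+o(s_n)$. Summing gives
$z_n=\hat z_n+o(n^j)$, so $z_n/n^j\to\eta/j$.
\end{proof}

\begin{theorem}\label{thm:asym}
For every regular language $L$ over a partially ordered alphabet there is
$d\ge1$ such that, on each residue class modulo $d$, either $W_n(L)$ is
eventually zero or
\[W_n(L)=(c+o(1))\,n^k\lambda^n.\]
Here $c>0$, the integer $k\ge0$ and the algebraic integer $\lambda\ge1$ depend
only on the class.
\end{theorem}
\begin{proof}
Take a DFA for $L$, and let $S_n$ be the support of $x_n=\Phi^n(\one_F)$. Since
$S_n$ determines $S_{n+1}$, these sets are eventually periodic, with period $e$
say. Fix a large $i$. If $q_0\notin S_i$ then $W_{i+en}(L)=0$ for all $n$.
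Otherwise read the automaton over $\Sigma^e$ and delete the states outside $S_i$.
The restrictions of the vectors $x_{i+en}$ to $S_i$ are positive and form an
orbit of the new automaton's map, so Lemma \ref{lem:limit} applies. The resulting
$\lambda$ is the $e$th root of an eigenvalue of an integer matrix. Finally take
a common multiple of the moduli obtained from $e$ consecutive values of $i$.
\end{proof}

So an infinite regular language has a unique pair $(\lambda,k)$ with
\[0<\limsup_{n\to\infty}\frac{W_n(L)}{n^k\lambda^n}<\infty,\]
which we call its \emph{type}. We have $h(L)=\log\lambda$, and the polynomial
case of \cite{M} is $\lambda=1$.

\section{Precise growth rates for DFA}\label{sec:dfa}

Maximising the spectral radius over policies is the one-player case of the
entropy games of Asarin et al.\ \cite{Asa}. Akian, Gaubert, Grand-Cl\'ement and
Guillaud \cite{AGGG} solve it in polynomial time when the actions are listed
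explicitly. For a fixed alphabet, their theorem and Lemma \ref{lem:theta} already
give $\lambda$. We compute $k$ as well, and we allow the alphabet to be part of
the input, so that a state may have exponentially many actions. The idea of
studying $x(r)$ close to its pole goes back to Blackwell \cite{Bla}.

\begin{lemma}\label{lem:lp}
Given a DFA with all states reachable and a rational $r>0$, we can decide in
polynomial time whether $r>\lambda_{q_0}$, and if so compute $x(r)$.
\end{lemma}
\begin{proof}
Minimising $\sum_qy_q$ subject to \eqref{eq:lp} is a linear program, with one
constraint of polynomial bit length for each state and antichain. To find a
violated constraint at a point $y\ge0$, it suffices to find an antichain of
maximum weight in a poset with nonnegative weights. This can be done in
polynomial time, and hence so can the optimisation, by the ellipsoid method (see
\cite{GLS} for both facts). Now apply Lemma \ref{lem:res}.
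\end{proof}

\begin{theorem}\label{thm:dfa}
Given a partially ordered alphabet and a DFA accepting an infinite language $L$,
the type $(\lambda,k)$ of $L$ can be computed in polynomial time. The number
$\lambda$ is output as its minimal polynomial and an isolating interval.
\end{theorem}
\begin{proof}
Delete the states that are not both accessible and co-accessible, leaving $m$
states. Each word that has a run can be extended to a word of $L$ by fewer than
$m$ letters, and extension preserves incomparability. Hence
\[W_n(L)\le\Phi^n(\one)_{q_0}\le\sum_{i<m}W_{n+i}(L),\]
and by Lemma \ref{lem:theta} the type of $L$ is the type of $q_0$.

The number $\lambda$ is an eigenvalue of some $M_\pi$. It is therefore an
algebraic integer of degree at most $m$, whose conjugates have modulus at most
$|\Sigma|$. Bisection with Lemma \ref{lem:lp} gives any polynomial number of its
digits. The algorithm of Kannan, Lenstra and Lov\'asz \cite{KLL} recovers the
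minimal polynomial from polynomially many digits and the bounds on degree and
height.

It remains to find $k$. By Cramer's rule, each $x^\pi(r)_{q_0}$ is a quotient of
two integer polynomials in $r$, of degree at most $m$ and with coefficients of
polynomial bit length. Expand both about $\lambda$. The Taylor coefficients lie
in $\mathbb Z[\lambda]$, and we can compute an integer $B$ of polynomial bit
length, independent of $\pi$, which bounds all their conjugates. A nonzero
algebraic integer has norm at least 1 in modulus, so every nonzero Taylor
coefficient has modulus at least $B^{-m}$.

Let $0<t\le1/(2mB^{m+1})$. If one of the polynomials vanishes to order $j$ at
$\lambda$, then its modulus at $\lambda+t$ lies between $t^j/(2B^m)$ and $2Bt^j$.
So $x^\pi(\lambda+t)_{q_0}$ is within a factor $D=4B^{m+1}$ of $t^{-e_\pi}$,
where $e_\pi$ is the order of its pole at $\lambda$. By \eqref{eq:pole} we have
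$\max_\pi e_\pi=k+1\le m$. Hence $x(\lambda+t)_{q_0}$ is within a factor $D$ of
$t^{-k-1}$.

Put $\eta=(2^mD)^{-3}$, find a rational $r$ with $\eta\le r-\lambda\le2\eta$, and
compute $x(r)$. Then $x(r)_{q_0}$ is within a factor $2^mD=\eta^{-1/3}$ of
$\eta^{-k-1}$, which determines $k$.
\end{proof}

\section{Nondeterministic automata}\label{sec:nfa}

From now on the alphabet is fixed, and $h$ of an automaton or grammar means $h$
of its language.

\begin{definition}
{\sc Growth} is the problem of deciding whether $h\ge\theta$, given an NFA and a
rational $\theta>0$ with numerator and denominator in unary.
\end{definition}

We begin with discrete alphabets. Here the lower bound is a variant of the
PSPACE-hardness of factor universality \cite{RSX}; see also \cite{CF} for related
problems on sofic shifts.

\begin{lemma}\label{lem:disc}
Over a discrete alphabet, {\sc Growth} is PSPACE-complete. Computing $h$ to
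within $\eps$, with $\eps$ in binary, is \#P-hard and can be done in polynomial
space.
\end{lemma}
\begin{proof}
Let $M$ be the transition matrix of the accessible and co-accessible part of the
subset automaton. Its entries can be computed in polynomial space, and
$2^h=\max(1,\rho(M))$, where $\rho$ is the spectral radius. For a nonnegative
matrix $M'$, we have $\rho(M')<r$ if and only if all leading principal minors of
$rI-M'$ are positive \cite{BP}. Matrix powers and determinants are computable in
space polylogarithmic in their input \cite{Ber}. So we can compare $\rho(M^j)$
with a rational $r$ in polynomial space, for $j$ in unary and $r$ in binary. This
gives both upper bounds.

It is PSPACE-hard to decide whether an NFA accepts all of $\{0,1\}^*$ \cite{SM}.
Given one with language $K$, take two letters $\lc,\ld$ and let $L$ be the image
of $(K\#)^*$ under the substitution $0\mapsto\lc\lc$, $1\mapsto\lc\ld$,
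$\#\mapsto\{\ld\lc,\ld\ld\}$. If $K$ is universal then $L$ contains all words of
even length over $\{\lc,\ld\}$ that end in $\ld\lc$, so $h(L)=1$. If $w\notin K$,
cut the words of $L$ into blocks of length $2|w|+4$. No block encodes $\#w\#$, so
$h(L)<1$.

Finally, the satisfying assignments $X\subseteq\{\lc,\ld\}^n$ of a DNF formula
are accepted by a small NFA. If $X\neq\emptyset$ then $h(X^*)=\frac1n\log|X|$,
and $O(n)$ digits of this number determine $|X|$, which is \#P-hard to compute
\cite{Val}.
\end{proof}

Over a mixed alphabet we can let the player of Lemma \ref{lem:game} write out a
long computation. An NFA cannot check a whole step of it. It can, however, guess
one clause in advance, check that clause, and later confirm that the coins
selected it. Checking a random clause of a game's transcript is a familiar device
(compare \cite{CFLS}). Here the checks overlap, so that they can continue for
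exponentially many steps.

\begin{definition}
A \emph{verifier} consists of an initial configuration, a Boolean circuit
computing one step, a circuit recognising accepting configurations, and a power
of two $T$ written in binary. Each step reads a fair coin and then a bit supplied
by a prover, who has seen all coins so far. The \emph{rejection probability}
$\alpha$ is the minimum, over provers, of the probability that the configuration
after $T$ steps is not accepting.
\end{definition}

\begin{lemma}\label{lem:ver}
Let $\Sigma$ be mixed. From a verifier we can construct in polynomial time an
NFA, and integers $J,\ell$ of polynomial magnitude, such that
\[\frac12+\frac{\log(1-\alpha)}{T\ell}\ \le\ h\ \le\ \frac12-\frac{\alpha}{2JT\ell}.\]
\end{lemma}
\begin{proof}
A \emph{record} $Z\in\{0,1\}^N$ holds a counter modulo $T$, a configuration, a
prover bit and some auxiliary bits. Consider the following conditions on records
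$Z,Z'$ and a coin $u$.
\begin{enumerate}[(i)]
\item The counter of $Z'$ is one more than that of $Z$.
\item The configuration of $Z'$ results from one step using $u$ and the prover
bit of $Z'$. This step starts from the initial configuration if the counter of
$Z$ is zero, and from the configuration of $Z$ otherwise.
\item If the counter of $Z'$ is zero, then its configuration is accepting.
\end{enumerate}
By storing gate values in the auxiliary bits of $Z'$, we obtain a 3-CNF formula
$\psi(Z,u,Z')$ of polynomial size which can be satisfied by a choice of those
bits exactly when (i)--(iii) hold. Repeat clauses until there are $J=2^t$ of
them, and pad the records so that $N\ge t+1$.

A \emph{round} is a word of length $\ell=2N$. Its first half is a record $Z$,
written over $\{\la,\lb\}$. Its second half, written over $\{\lc,\ld\}$, is a bit
$u$, then a clause number $j$ of $t$ bits, then arbitrary padding. Let $L$ be the
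set of sequences of rounds in which, for every two consecutive rounds $i$ and
$i+1$, clause $j_{i+1}$ of $\psi$ is true at $(Z_i,u_i,Z_{i+1})$.

An NFA for $L$ guesses $j_{i+1}$ at the start of round $i$, and keeps a flag
saying whether it has yet seen a true literal of that clause. In round $i+1$ it
checks the flag and the guess. At most two guesses are pending at any time, so
$O(J^2\ell)$ states suffice.

For the lower bound, the player starts with counter zero and writes successive
runs of the verifier, using an optimal prover. In $nT+1$ rounds there are $n$
runs. All of them accept with probability $(1-\alpha)^n$, and then every clause
is true at every step. By Lemma \ref{lem:game},
$W_{(nT+1)\ell}(L)\ge2^{(nT+1)\ell/2}(1-\alpha)^n$, as required.

For the upper bound let $X=L_{=2T\ell}$, and fix any strategy for $2T$ rounds.
Suppose that $\psi$ holds at every step. Then there is a first $i\le T$ for which
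$Z_i$ has counter zero, and $Z_i,\dots,Z_{i+T}$ describe an accepting run. The
index $i$ is determined before $u_i$ is tossed. From then on the strategy acts as
a randomised prover, since the clause numbers and padding are independent of the
coins $u$. So $\psi$ holds at every step with probability at most $1-\alpha$.

At the first step where $\psi$ fails, the clause number is drawn after both
records have been written. It therefore selects a false clause with probability
at least $1/J$. Lemma \ref{lem:game} now gives $W(X)\le2^{T\ell}(1-\alpha/J)$.
Any $2T$ consecutive rounds of a word of $L$ form a word of $X$, so by Lemma
\ref{lem:ins}
\[h(L)\le\frac{\log W(X)}{2T\ell}\le\frac12-\frac{\alpha}{2JT\ell}.\qedhere\]
\end{proof}

We apply this to three known characterisations. First, every language in EXPTIME
is decided by an alternating machine in polynomial space \cite{CKS}. Secondly,
every language in EXPTIME has a public-coin interactive proof, with error at most
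$1/3$, whose verifier uses polynomial space and exponential time \cite{FL}.
Thirdly, every language in PSPACE has such a proof whose verifier uses polynomial
time \cite{Sha}.

\begin{theorem}\label{thm:nfa}
{\sc Growth} is trivial over a total alphabet, PSPACE-complete over a discrete
alphabet, and EXPTIME-complete over a mixed alphabet. Moreover, for NFA over any
mixed alphabet:
\begin{enumerate}[(i)]
\item computing $h$ to within $\eps$, with $\eps$ in binary, is EXPTIME-hard and
can be done in exponential time;
\item computing $h$ to within $\eps$, with $1/\eps$ in unary, is PSPACE-hard.
\end{enumerate}
\end{theorem}
\begin{proof}
The discrete case is Lemma \ref{lem:disc}. For the exponential-time upper bounds,
determinise and apply Theorem \ref{thm:dfa}.

An alternating polynomial-space machine may be assumed to halt on all branches
within exponentially many steps. On a given input it yields a verifier, whose
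coins make the universal moves and whose prover makes the existential ones. The
machine accepts if and only if $\alpha=0$. By Lemma \ref{lem:ver} this is
equivalent to $h\ge1/2$, so {\sc Growth} is EXPTIME-hard.

For (i) and (ii), take the corresponding interactive proof on an input of length
$n$. Run it $O(n)$ times in sequence and take the majority verdict. This gives a
verifier of polynomial size, with $\alpha\le2^{-n}$ on positive instances and
$\alpha\ge1/2$ on negative ones. In these two cases Lemma \ref{lem:ver} gives
respectively
\[h\ge\frac12-\frac{2^{1-n}}{T\ell}\qquad\text{and}\qquad
h\le\frac12-\frac1{4JT\ell}.\]
Since $J$ is polynomial in $n$, for large $n$ these bounds are at least
$1/(8JT\ell)$ apart. In (i) the integer $8JT\ell$ has polynomial bit length, and
in (ii) it has polynomial magnitude.
\end{proof}

\section{Context-free languages}\label{sec:cf}

Mestel \cite{M} showed that it is undecidable whether a context-free grammar has
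$h=0$. Theorem \ref{thm:asym} also fails for these languages, even in the
polynomial case.

\begin{proposition}
There is a context-free language with $W_n(L)=\log n+O(1)$.
\end{proposition}
\begin{proof}
Let $\la$ lie below the incomparable letters $\lc$ and $\ld$, and put
$L=\{x\la^{|x|}\lc\la^j\mid x\in\{\la,\ld\}^*,\ j\ge0\}$. Two words of equal
length, built from $x$ and $x'$ with $|x|\le|x'|$, are incomparable exactly when
$x\la^{|x|}\ld$ is a prefix of $x'$. So along an antichain the length of $x$ at
least doubles at each step. The sequence starting with the empty word and
continuing by $x_{i+1}=x_i\la^{|x_i|}\ld$ gives the matching lower bound.
\end{proof}

Despite this, we show that $h$ can be approximated efficiently. We cut derivation
trees into pieces, in the usual manner of tree separator arguments. The pieces
will be small enough for their widths to be found by exhaustive search, and large
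enough that the number of ways to assemble them hardly matters.

Take a grammar of size $g$ in Chomsky normal form, with start symbol $S$, in
which every nonterminal occurs in the derivation of some word. Any grammar or NFA
can be put in this form in polynomial time, up to the empty word. Fix an even
$\ell\ge2$.

\begin{definition}
A \emph{piece} at a nonterminal $A$ is one of the following, provided that its
set $X$ is nonempty:
\begin{enumerate}[(i)]
\item a \emph{leaf} $(A,i)$ with $1\le i\le\ell$, where
$X=\{w\in\Sigma^i\mid A\der w\}$;
\item a \emph{context} $(A,B,i,j)$ with $1\le i+j\le\ell$, where
$X=\{uv\mid u\in\Sigma^i,\ v\in\Sigma^j,\ A\der uBv\}$;
\item a \emph{fork}, that is a production $A\to BC$, where $X=\Sigma^0$.
\end{enumerate}
Its \emph{length} is that of the words in $X$, and its \emph{weight} is
$\log W(X)$. A \emph{plan} for $A$ is a leaf at $A$, or a context $(A,B,i,j)$
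above a plan for $B$, or a fork $A\to BC$ above plans for $B$ and $C$. The length
and weight of a plan are the sums over its pieces.
\end{definition}

A plan for $A$ generates a set of words derivable from $A$, by choosing an element
of $X$ independently for each piece. By Lemma \ref{lem:ins}, the logarithm of the
width of this set is the weight of the plan. Let $\gamma$ be the infimum of those
$\theta\ge0$ for which
\begin{equation}\label{eq:val}
\text{weight}-\theta\cdot\text{length}
\end{equation}
is bounded above over all plans for $S$.

\begin{lemma}\label{lem:plan}
We have $\gamma\le h\le\gamma+20\log(3g\ell)/\ell$.
\end{lemma}
\begin{proof}
A plan for $S$ of length $n$ has weight at most $\log W_n(L)$, where $L$ is the
language of the grammar. This gives the first inequality.

For the second, take a derivation tree of a word of length $n>\ell$. Call a node
\emph{heavy} if its yield is longer than $\ell/2$. The heavy nodes with no heavy
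child have disjoint yields, each of length at most $\ell$. There are fewer than
$2n/\ell$ of them, and we use them as leaves. The nodes with two heavy children
are fewer still, and we use them as forks.

The remaining heavy nodes form fewer than $4n/\ell$ paths. Each node on such a
path contributes between 1 and $\ell/2$ letters through its other child. Cut the
paths into contexts, closing a context as soon as it has more than $\ell/2$
letters. This produces at most $2n/\ell+4n/\ell$ contexts. So the word is
generated by a plan with at most $10n/\ell$ pieces.

There are at most $(2g\ell)^2$ different pieces, and a plan is determined by the
list of its pieces in preorder. Thus $L_{=n}$ is covered by at most
$(3g\ell)^{20n/\ell}$ plans of length $n$. For any $\theta>\gamma$, each of them
has weight at most $\theta n+O(1)$. The result follows by subadditivity of width.
\end{proof}

\begin{lemma}\label{lem:gamma}
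Given the pieces, and their weights to within $\eps$, we can compute $\gamma$ to
within $2\eps$ in time polynomial in $g$, $\ell$ and $1/\eps$.
\end{lemma}
\begin{proof}
Forks have weight exactly zero, and all other pieces have positive length. So
using the approximate weights changes $\gamma$ by at most $\eps$. By bisection,
it suffices to decide for a rational $\theta$ whether \eqref{eq:val} is bounded.

Let $v_j(A)$ be the maximum of \eqref{eq:val} over plans for $A$ with at most $j$
pieces on each branch, or $-\infty$ if there are none. The vector $v_{j+1}$ is
obtained from $v_j$ by one fixed rule, using maxima and sums, so we can compute
$v_g$ and $v_{g+1}$ in polynomial time. If they are equal then the sequence is
constant from there on, and \eqref{eq:val} is bounded.

Suppose instead that $v_{g+1}(A)>v_g(A)$, and take a plan attaining $v_{g+1}(A)$
with as few pieces as possible. Some nonterminal repeats on a branch. The part of
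the plan between the two occurrences makes a positive contribution to
\eqref{eq:val}, since otherwise it could be removed. Repeating this part makes
\eqref{eq:val} unbounded over plans for $A$. Since $A$ occurs in some plan for
$S$, the same holds for $S$.
\end{proof}

For discrete alphabets we also use a theorem of Meel and de Colnet \cite{MdC},
which extends that of Arenas, Croquevielle, Jayaram and Riveros \cite{ACJR} for
NFA. It says that the number of words of length $n$ generated by a grammar of
size $g$ can be estimated within a factor $1\pm\eps$, with failure probability
$\delta$, in time polynomial in $g$, $n$, $1/\eps$ and $\log(1/\delta)$.

\begin{theorem}\label{thm:ptas}
Given a context-free grammar or NFA of size $g$ and $0<\eps<1$, we can compute
$h$ to within $\eps$ in time $(g/\eps)^{O(1/\eps)}$ and in space polynomial in
$g$ and $1/\eps$. Over a discrete alphabet there is a randomised algorithm which
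does so in time polynomial in $g$ and $1/\eps$, with probability at least $3/4$.
\end{theorem}
\begin{proof}
Choose $\ell=O(\eps^{-1}\log(2g/\eps))$ so that the error in Lemma
\ref{lem:plan} is at most $\eps/2$. Membership in the set $X$ of a piece is a
parsing problem. So Lemma \ref{lem:rec} computes $W(X)$ in time
$2^{O(\ell)}g^{O(1)}$ and polynomial space. Now apply Lemma \ref{lem:gamma} with
$\eps/4$ in place of $\eps$.

Over a discrete alphabet $W(X)=|X|$. For a context $(A,B,i,j)$, add a production
$B\to\#$, start from $A$, and intersect with $\Sigma^i\#\Sigma^j$. The resulting
grammar has polynomial size and generates exactly $|X|$ words. Leaves are handled
similarly. We can therefore list the pieces by emptiness tests, and estimate all
their weights by \cite{MdC}.
\end{proof}

In particular, the task in Theorem \ref{thm:nfa}(ii) can be done in polynomial
space.

\section{The limits of approximation}\label{sec:ratio}

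We now return to NFA. We say that $v$ approximates $h$ \emph{within a factor} $R$
if $v\le h\le Rv$. The algorithm of \cite{M} looks for two incomparable loops at
a state. We make this quantitative by measuring how often a run can pass through
a pair of incomparable words.

\begin{lemma}\label{lem:ratio}
Given an $m$-state NFA, we can compute in polynomial time a rational $\beta$ with
\[\beta\le h\le\beta\log(6m^5|\Sigma|).\]
Moreover, either $\beta=0$ or $\beta\ge1/(2m^3)$.
\end{lemma}
\begin{proof}
Assume all states are accessible and co-accessible. Call $(p,q,n)$ a
\emph{diamond} if two incomparable words of length $n$ both lead from $p$ to $q$.
For given $p,q$ we can find the least such $n$, if there is one, by breadth-first
search in $Q\times Q\times\{0,1\}$. The last coordinate records whether the two
words have diverged. This least $n$ is below $2m^2$.

Form a graph on $Q$ with an edge of length 1 and weight 0 for each transition,
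and an edge from $p$ to $q$ of length $n$ and weight 1 for each of these shortest
diamonds. Let $\beta$ be the largest ratio of weight to length of a cycle, or 0
if there are no cycles. It can be computed in polynomial time \cite{Law}. It is
attained on a simple cycle, so it is zero or lies in $[1/(2m^3),1]$. By Lemma
\ref{lem:ins}, a cycle of weight $f$ gives an antichain of $2^f$ loops of that
length at one state. Hence $h\ge\beta$.

For the upper bound, factorise an accepting run of length $n$ as follows. From
the current position take the longest stretch whose end states and length do not
form a diamond; the empty stretch always qualifies. If the run is not exhausted,
\emph{mark} the next transition and continue after it. Each stretch together with
its marked transition forms a diamond. So a run with $f$ marks gives a walk in
our graph of weight $f$ and length at most $n$. Removing cycles from this walk
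shows that $f\le\beta n+m$.

Fix the marked transitions, their positions and the final state. The
corresponding words lie in a product of chains and single letters, and so have
width at most 1. Writing $K=m^2|\Sigma|$, we conclude that
\[W_n\le m\sum_{f\le\beta n+m}\binom nfK^f.\]
If $\beta=0$ this is polynomial in $n$. Otherwise it is at most
$m(K/\beta)^{\beta n+m}(1+\beta)^n$, and hence
$h\le\beta\log(eK/\beta)\le\beta\log(6m^5|\Sigma|)$.
\end{proof}

So for an NFA we can test whether $h=0$, and otherwise $h\ge1/(2m^3)$. Over a
discrete alphabet, Theorem \ref{thm:ptas} therefore approximates $h$ within a
factor $1+\eps$ in randomised time polynomial in $m$ and $1/\eps$.

Over a mixed alphabet the situation is quite different. We show this using the
standard technique of polynomial fingerprints, with the automaton guessing the
evaluation point.

\begin{lemma}\label{lem:finger}
Let $\Sigma$ be mixed. Given a 3-CNF formula with $N$ occurrences of literals and
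an integer $1\le t\le N$, we can construct an NFA with $O(N4^t)$ states, in time
polynomial in $N$ and $2^t$, such that
\[h=\frac t{N+t}\ \text{ if the formula is satisfiable},\qquad
h\le\frac{\log\lceil N/t\rceil}{N+t}\ \text{ otherwise}.\]
\end{lemma}
\begin{proof}
Let $y\in\mathbb F_2^N$ give a value to the variable at each occurrence
separately. For each $i$ let $i'$ be the first occurrence of the same variable.
Group the bits $y_i+y_{i'}$ into $\lceil N/t\rceil$ blocks of $t$ bits, padding
with zeros. Regard the blocks as the coefficients of a polynomial $P_y$ over
$\mathbb F_{2^t}$, of degree less than $\lceil N/t\rceil$. Then $P_y=0$ if and
only if $y$ comes from an assignment to the variables. For fixed $r$, the map
$y\mapsto P_y(r)$ is $\mathbb F_2$-linear.

Let $X$ be the set of words $yr$ such that $y$ makes a literal of each clause
true and $P_y(r)=0$. Here $y$ is written over $\{\la,\lb\}$, and
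$r\in\mathbb F_{2^t}$ is written as $t$ letters from $\{\lc,\ld\}$. An NFA for
$X^*$ guesses $r$ at the start of each block. As it reads $y$, it checks the
clauses in order and accumulates $P_y(r)$ by linearity. It then checks the guess.
This needs $O(N4^t)$ states.

By Lemma \ref{lem:game}, $W(X)$ is the largest number of roots of $P_y$ among
those $y$ which make a literal of each clause true. This is $2^t$ if the formula
is satisfiable, and is less than $\lceil N/t\rceil$ otherwise. Now apply Lemma
\ref{lem:ins}.
\end{proof}

By the sparsification lemma \cite{IPZ}, ETH implies that for some $\delta>0$ the
satisfiability of 3-CNF formulas with $N$ occurrences of literals cannot be
decided in time $O(2^{\delta N})$.

\begin{theorem}\label{thm:ratio}
For $m$-state NFA, $h$ can be approximated within a factor $O(\log m)$ in
polynomial time. Over any mixed alphabet:
\begin{enumerate}[(i)]
\item approximating $h$ within any constant factor is NP-hard;
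\item under ETH, no polynomial-time algorithm achieves a factor $o(\log m)$;
\item under ETH, no algorithm computes $h$ to within $\eps$ in time
$f(\eps)m^{o(1/\eps)}$, for any function $f$.
\end{enumerate}
\end{theorem}
\begin{proof}
The algorithm is Lemma \ref{lem:ratio}. For (i), given a factor $R$, apply Lemma
\ref{lem:finger} with $t=\lceil(R+1)\log N\rceil$. The NFA has polynomial size,
and the bounds for the two cases differ by a factor greater than $R$.

For (ii) and (iii), fix an integer $k\ge2$ and take $t=\lceil N/k\rceil$. For
large $N$ the NFA has $m\le2^{3N/k}$ states and is built in time $2^{O(N/k)}$. It
has $h\ge1/(2k)$ if the formula is satisfiable, and $h\le(\log k)/N$ otherwise.

The ratio of these bounds is linear in $N$, whereas a factor $o(\log m)$ is
$o(N)$. So an algorithm as in (ii) decides satisfiability in time $2^{O(N/k)}$,
where the constant in the exponent does not depend on $k$. An algorithm as in
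(iii), run with $\eps=1/(5k)$, also separates the two cases for large $N$. It
decides satisfiability in time $O(2^{\delta_kN})$, where $\delta_k\to0$ as
$k\to\infty$. In both cases a large enough $k$ contradicts ETH.
\end{proof}

\section{The width at a given length}\label{sec:len}

For a DFA and $n$ in unary, $W_n$ is computable in polynomial time by dynamic
programming, and \cite{M} asks about NFA and about more concise representations
of $n$. Let {\sc Width} be the problem of deciding whether $W_n(L)\ge W_n(L')$,
given $n$ and automata for $L$ and $L'$.

We use a theorem of Balaji, Kiefer, Novotn\'y, P\'erez and Shirmohammadi
\cite{Bal}. Suppose we are given a straight-line program that updates variables
in $\mathbb N$ using $\max$, $+$ and the constants $0$ and $1$, together with
initial values $\nu$, two variables $x,y$, and $i$ in binary. Then it is
EXPTIME-complete to decide whether $x\ge y$ after $i$ executions of the program.
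The reduction below parallels theirs to Markov decision processes.

\begin{theorem}
Over any mixed alphabet, {\sc Width} is PSPACE-complete for NFA with $n$ in
unary. With $n$ in binary it is EXPTIME-complete, both for NFA and for DFA.
\end{theorem}
\begin{proof}
For unary $n$, Lemma \ref{lem:rec} gives membership in PSPACE. For hardness, take
a quantified Boolean formula with a DNF matrix and $R$ universal variables;
deciding the truth of such formulas is PSPACE-hard \cite{SM}. Write existential
variables over $\{\la,\lb\}$ and universal ones over $\{\lc,\ld\}$, in quantifier
order. A small NFA accepts the assignments satisfying the matrix. By Lemma
\ref{lem:game} they have width $2^R$, the width of the set of all assignments, if
and only if the formula is true.

For binary $n$, determinise and iterate $\Phi$. This takes exponential time,
since the numbers have $O(n)$ bits.

For hardness, take a program as above and treat its constants as variables that
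never change. Write it as a layered circuit of depth $D$ with binary gates and
with one input and one output for each variable, using $\max(z,z)$ to copy values
between layers. Choose $B$ with $\nu(x)<2^B$ for all $x$. We build a DFA whose
states include the gates and inputs. A $\max$ gate has transitions on $\la,\lb$
to its arguments, and a $+$ gate has transitions on $\lc,\ld$ to its arguments.
The input for $x$ has a transition on $\la$ to the output for $x$. It also has a
transition on $\lb$ to an acyclic automaton, with $O(B)$ states, that accepts
exactly $\nu(x)$ words, all in $\{\lc,\ld\}^B$. Only these acyclic parts contain
accepting states.

We claim that, starting from the input for $x$, the width at length $(D+1)i+B+1$
is the value of $x$ after $i$ executions. For $i=0$ only the transition on $\lb$
contributes, and it gives $\nu(x)$. For $i\ge1$ only the transition on $\la$
contributes, and Lemma \ref{lem:rec} evaluates the circuit on the values for
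$i-1$. Taking the inputs for $x$ and $y$ as the two initial states completes the
reduction.
\end{proof}

\section{Open problems}\label{sec:open}

One entry of Table \ref{tab} is not tight. For NFA over a discrete alphabet, we
have shown only that computing polynomially many digits of $h$ is \#P-hard and
possible in polynomial space. The reduction of Lemma \ref{lem:disc} may give a
doubly exponentially small gap, and that of Lemma \ref{lem:ver} needs a player to
write the computation. Is this task PSPACE-hard?

It is also natural to ask whether the randomised algorithm of Theorem
\ref{thm:ptas} can be made deterministic. By the identity
$h(X^*)=\frac1n\log|X|$, this would give a deterministic fully polynomial
approximation scheme for counting the words of length $n$ accepted by an NFA.

For context-free languages, we do not know which real numbers occur as $h$, or
which growth rates occur when $h=0$.

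Finally, we have not treated the tree languages of \cite{M}. An analogue of
Theorem \ref{thm:asym} for them would need a finer scale than the three classes
used there. For example, the tree grammar $T\to f(U,T)\mid c$,
$U\to g(U)\mid c$ generates between $(n-1)!$ and $n!$ trees of height at most
$n$, which is more than $2^{O(n)}$ but less than doubly exponential. What are the
possible growth rates of the width in this setting?

\end{document}
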